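\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{cite}

\begin{document}

\title{Line-Separable Disk Coverage by Two Linear Scans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $P$ be a set of $n$ points and $S$ a set of $m$ disks in the plane. We wish to cover $P$ with as few disks of $S$ as possible. Suppose that a line separates $P$ from the disk centers, and that any two boundary circles meet at most once on the side containing $P$. Liu and Wang solved this case in $O((n+m)\log(n+m)+m\log m\log n)$ time, and in $O((n+m)\log(n+m))$ time for unit disks. They use a long pruning argument and several geometric data structures. We give a short, self-contained proof of both results. Our algorithm sorts the points and the disk centers and then makes two scans, with at most $2(n+m)$ point-in-disk tests in total. It runs in $O((n+m)\log(n+m))$ time for arbitrary radii, so it also removes the term $m\log m\log n$. The same algorithm handles disks centered on a line, lower half-planes, and the corresponding hitting set problems.
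\end{abstract}

\keywords{disk coverage, line-separable, unit-disk, line-constrained, hitting set}

\section{Introduction}
\label{sec:intro}

The input to the {\em disk coverage} problem is a set $P$ of $n$ points and a set $S$ of $m$ disks in the plane. The output is a minimum-size subset of $S$ whose union contains $P$. The problem is NP-hard already for disks of equal radius, called {\em unit disks}~\cite{FG88}.

In the {\em line-separable} version, a given line $\ell$ has the points on one side and the disk centers on the other. For unit disks, this version arose as a subroutine of approximation algorithms for the general problem. Amb\"uhl et al.~\cite{AEMN06} solved it in $O(m^2n)$ time, and Claude et al.~\cite{Claude10} in $O(nm+n\log n)$ time. In the {\em line-constrained} version, the centers lie on $\ell$, while the radii and the points are arbitrary. Pedersen and Wang~\cite{PW22} solved both of these problems, even with weights, in time that is near-linear in $n$ and near-quadratic in $m$.

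Liu and Wang~\cite{LW23} treated the two unweighted problems together. They considered line-separable instances that satisfy the {\em single-intersection condition}: two distinct boundary circles have at most one common point on the side of $\ell$ containing $P$. Their main theorem gives $O((n+m)\log(n+m)+m\log m\log n)$ time for such instances, and a second theorem gives $O((n+m)\log(n+m))$ time for unit disks. They first show, by an induction of several pages, that certain disks can be pruned, and then reduce the remaining problem to interval coverage. The implementation uses a tree of upper envelopes, fractional cascading, a segment tree, farthest Voronoi diagrams, and planar point location.

A related problem is to cover points by lower half-planes. For $m=n$, Wang and Xue~\cite{WX24} gave an $O(n\log n)$ time algorithm that needs no pruning. It extracts one interval from each half-plane, using the upper envelope and ray shooting in a simple polygon. They also proved an $\Omega(n\log n)$ lower bound in the algebraic decision tree model, which carries over to line-separable unit disks (see~\cite{LW24}).

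\subsection{Our result}

We show in Section~\ref{sec:cover} that the line-separable single-intersection problem can be solved in $O(n+m)$ time once the points and the centers have been sorted along $\ell$. The total time is therefore $O((n+m)\log(n+m))$ on the real RAM. This implies both theorems of~\cite{LW23}, and it matches the lower bound when $m=n$. For arbitrary radii, \cite{LW23} attained this bound only as a count of comparisons in the decision tree model.

The algorithm consists of two scans. The first gives each point a label. The second uses the labels to cut the list of disks into consecutive blocks, and greedily picks one disk from each block. Optimality follows from a one-paragraph exchange argument (Lemma~\ref{lem:exchange}). We need no pruning step, no envelope, no data structure other than an array, and no general position assumption. The only outside result used is that sorting takes $O(N\log N)$ time.

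\paragraph{\bf Special cases and hitting sets.}
Section~\ref{sec:special} applies the algorithm to unit disks, line-constrained disks, and lower half-planes. It also shows that exchanging the roles of points and disks solves the hitting set problem in $O((n+m)\log(n+m))$ time. The previous bound for that problem was $O(m\log^2 n+(n+m)\log(n+m))$~\cite{LW24}.

\paragraph{\bf Relation to earlier ideas.}
The one geometric fact we need, Lemma~\ref{lem:cross}, is not new. It is used throughout~\cite{LW23}, and we include a proof for completeness. In matrix terms, it forbids one $2\times2$ pattern in the incidence matrix. Keszegh and P\'alv\"olgyi~\cite{KP19} showed that this pattern characterizes ABA-free hypergraphs and noted its symmetry under transposition; such matrices are also called Slash-free~\cite{HHL22}. A greedy algorithm for the unit-disk case appears in~\cite{Claude10}. Covering $P$ by runs of consecutive points underlies~\cite{PW22,LW23,WX24}. Each of our scans is a staircase walk, as in the folklore search of a sorted matrix. What we add is the two-scan algorithm and its analysis, which we have not found in the literature.

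\section{Preliminaries}
\label{sec:pre}

Choose coordinates so that $\ell$ is the $x$-axis, no point of $P$ is below $\ell$, and no center is above $\ell$. Write $x(p)$ and $y(p)$ for the coordinates of a point $p$. Disks are closed. We use the single-intersection condition only for intersections strictly above $\ell$.

Let $p_1,\ldots,p_n$ be the points in order of $x$-coordinate, and let $s_1,\ldots,s_m$ be the disks in order of the $x$-coordinates of their centers. Ties are broken arbitrarily, and disks may be nested. Define $P[a,b]=\{p_a,\ldots,p_b\}$ and $S[a,b]=\{s_a,\ldots,s_b\}$; both are empty if $a>b$. A disk {\em misses} a point if it does not contain it.

\begin{lemma}\label{lem:cross}
Let $j<k$ and $p,q\in P$. If $p\in s_j\setminus s_k$ and $q\in s_k\setminus s_j$, then $x(p)<x(q)$.
\end{lemma}
\begin{proof}
Both disks meet $\ell$, say in the intervals $[l_j,r_j]$ and $[l_k,r_k]$. For $x\in[l_j,r_j]$, let $f_j(x)$ be the height of the upper arc of $s_j$ at $x$. For other $x$, let $f_j(x)$ be minus the distance from $x$ to $[l_j,r_j]$. As the center of $s_j$ is not above $\ell$, the function $f_j$ is continuous, vanishes at $l_j$ and $r_j$, and is positive exactly on $(l_j,r_j)$. Moreover, a point $z\in P$ is in $s_j$ if and only if $y(z)\le f_j(x(z))$. Define $f_k$ likewise, and put $g=f_j-f_k$. Then $g(x(p))>0>g(x(q))$.

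Suppose the lemma fails. Then $l_k\le x(q)<x(p)\le r_j$, and $g$ has a zero $u$ with $x(q)<u<x(p)$.

If $l_j<l_k$, then $g(l_k)=f_j(l_k)>0$, so $g$ has a second zero between $l_k$ and $x(q)$. Both zeros lie in $(l_j,r_j)$. They give two common points of the circles strictly above $\ell$, a contradiction. The case $r_j<r_k$ is the mirror image of this one.

Otherwise $l_j\ge l_k$ and $r_j\ge r_k$. The midpoints of the two intervals are the $x$-coordinates of the centers, so $l_j+r_j\le l_k+r_k$, and the intervals are equal. The circles then share the two endpoints and a third point above $u$. Hence they coincide, contradicting $p\in s_j\setminus s_k$. \qed
\end{proof}

From now on we use only the following immediate consequence.

\begin{corollary}\label{cor:dom}
Let $j<k$ and $1\le h\le n$.
\begin{enumerate}
\item[(a)] If $p_h\in s_j\setminus s_k$, then $s_j$ contains every point of $P[1,h]$ that $s_k$ contains.
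\item[(b)] If $p_h\in s_k\setminus s_j$, then $s_k$ contains every point of $P[h,n]$ that $s_j$ contains.
\end{enumerate}
\end{corollary}

\section{The line-separable single-intersection case}
\label{sec:cover}

\paragraph{\bf Algorithm description.}
After sorting, we run Algorithm~\ref{alg:main}. Each scan keeps a pointer $i$ to a {\em current point} $p_i$ and visits disks in decreasing order of index. In its {\em turn}, that is, in one iteration of a for-loop, a disk moves the pointer for as long as it contains the current point.

\begin{enumerate}
\item The first scan goes through the points from right to left. It labels each point $p_i$ with the index $\rho(i)$ of the disk that moves the pointer past it.
\item The second scan goes from left to right, in {\em rounds}. A round takes the label $t$ of the current point and gives a turn to each disk of $S[1,t]$ that has not yet had one in this scan. It outputs the last disk that moved the pointer.
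\end{enumerate}

\begin{algorithm}[h]
\caption{Minimum coverage for sorted $P$ and $S$}
\label{alg:main}
\begin{algorithmic}[1]
\State $i\gets n$ \Comment{first scan}
\For{$j=m$ {\bf down to} $1$}
  \While{$i\ge1$ and $p_i\in s_j$}
    \State $\rho(i)\gets j$;\quad $i\gets i-1$
  \EndWhile
\EndFor
\If{$i\ge1$} report that $S$ does not cover $P$, and stop
\EndIf
\State $i\gets1$;\quad $b\gets0$ \Comment{second scan}
\While{$i\le n$} \Comment{one round}
  \State $t\gets\rho(i)$
  \For{$j=t$ {\bf down to} $b+1$}
    \While{$i\le n$ and $p_i\in s_j$}
      \State $s^*\gets s_j$;\quad $i\gets i+1$
    \EndWhile
  \EndFor
  \State output $s^*$;\quad $b\gets t$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{theo:main}
Let $P$ be a set of $n$ points and $S$ a set of $m$ disks that form a line-separable instance satisfying the single-intersection condition. In $O((n+m)\log(n+m))$ time, one can find a minimum-size subset of $S$ covering $P$, or report that no cover exists. If the points and the centers are already sorted along the separating line, then $O(n+m)$ time suffices.
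\end{theorem}

\subsection{Algorithm correctness}
\label{sec:correct}

We begin with the meaning of the labels.

\begin{lemma}\label{lem:label}
If the first scan ends with $i\ge1$, then $S$ does not cover $P$. Otherwise, for every $a$, the label $t=\rho(a)$ is the largest index such that $S[t,m]$ covers $P[a,n]$, and $p_a\in s_t$.
\end{lemma}
\begin{proof}
We claim that after the turn of $s_j$, the current point $p_i$ (if $i\ge 1$) is in no disk of $S[j,m]$. Let $p_h$ be the current point at the start of that turn. By induction, $p_h$ is in no disk of $S[j+1,m]$; this is vacuous for $j=m$. Since the turn stops at $p_i$, we have $p_i\notin s_j$. If $i=h$, the claim follows. If $i<h$, then $p_h\in s_j\setminus s_k$ for every $k>j$. By Corollary~\ref{cor:dom}(a), no such $s_k$ contains $p_i$, and the claim follows again.

Taking $j=1$ gives the first statement. For the second, each point lies in the disk that labels it, and all points of $P[a,n]$ have labels at least $t$. Thus $p_a\in s_t$, and $S[t,m]$ covers $P[a,n]$. On the other hand, the current point at the start of the turn of $s_t$ belongs to $P[a,n]$, and it is in no disk of $S[t+1,m]$. \qed
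\end{proof}

Assume now that the first scan labels every point. Let $\tau(a,b)$ be the minimum number of disks of $S[b+1,m]$ needed to cover $P[a,n]$, or $\infty$ if they do not cover it. Then $\tau(1,0)$ is finite and equals the optimum.

For the next two lemmas, fix a round that starts with pointer $i=a\le n$ and with a value $b$ such that $\tau(a,b)<\infty$. Let $t=\rho(a)$, and let $c$ be the value of the pointer when the round ends. Lemma~\ref{lem:label} gives $t\ge b+1$, so the block $S[b+1,t]$ scanned by the round is nonempty.

\begin{lemma}\label{lem:round}
We have $c>a$, and the disk output by the round contains $P[a,c-1]$.
\end{lemma}
\begin{proof}
The first turn moves the pointer, because $p_a\in s_t$. We show that after every turn, $s^*$ contains $P[a,i-1]$ and, if $i\le n$, misses $p_i$. This is clear after the first turn. A turn that does not move the pointer changes nothing.

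Suppose that a later disk $s_j$ moves the pointer from $h$ to $i>h$. Before this turn, $s^*$ is a disk $s_k$ with $k>j$ that contains $P[a,h-1]$ and misses $p_h$. As $p_h\in s_j\setminus s_k$, Corollary~\ref{cor:dom}(a) shows that $s_j$ contains $P[a,h-1]$. By the loop condition, $s_j$ also contains $P[h,i-1]$ and, if $i\le n$, misses $p_i$. \qed
\end{proof}

The following exchange argument shows that the round can discard its whole block and still lower the optimum by one.

\begin{lemma}\label{lem:exchange}
$\tau(c,t)\le\tau(a,b)-1$.
\end{lemma}
\begin{proof}
If $c=n+1$, then $\tau(c,t)=0$ and $\tau(a,b)\geq 1$, so assume $c\le n$. The turn of each $s_j\in S[b+1,t]$ stops at a point $q_j\in P[a,c]$ that $s_j$ misses. By Corollary~\ref{cor:dom}(b),
\begin{equation}\label{eq:replace}
\text{if } k>j \text{ and } q_j\in s_k, \text{ then } s_j\cap P[c,n]\subseteq s_k.
\end{equation}

Let $O\subseteq S[b+1,m]$ be a cover of $P[a,n]$ of size $\tau(a,b)$. We first delete one disk from $O$. Let $s_j$ be its disk of smallest index. Then $j\le t$ by the maximality of $t$ in Lemma~\ref{lem:label}. The point $q_j$ lies in another disk of $O$, which has a larger index. By~\eqref{eq:replace}, the set $O'=O\setminus\{s_j\}$ covers $P[c,n]$.

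We next move the remaining disks out of the block. Suppose that $O'$ contains a disk $s_j$ with $j\le t$. Since $S[t,m]$ covers $P[a,n]$, the point $q_j$ lies in some $s_k$ with $k\ge t\ge j$. In fact $k>j$, because $s_j$ misses $q_j$. By~\eqref{eq:replace}, replacing $s_j$ by $s_k$ keeps $P[c,n]$ covered. Each replacement raises an index, so after finitely many of them $O'\subseteq S[t+1,m]$. Hence $\tau(c,t)\le|O'|\le\tau(a,b)-1$. \qed
\end{proof}

The next round starts with the pair $(c,t)$ in place of $(a,b)$. By Lemma~\ref{lem:exchange}, $\tau$ remains finite, so both lemmas apply to every round. Also, $\tau$ drops by at least one per round, so there are at most $\tau(1,0)$ rounds. Each round outputs one disk, and by Lemma~\ref{lem:round} these disks cover $P$. They therefore form a minimum cover.

\subsection{Algorithm implementation}
\label{sec:implement}

Algorithm~\ref{alg:main} is implemented as written, with the labels stored in an array. A test $p_i\in s_j$ compares a squared distance with a squared radius and takes constant time.

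Each disk has at most one turn per scan, since the blocks of the second scan are disjoint. Every test either moves the pointer, which happens at most $n$ times per scan, or ends a turn, which happens at most $m$ times per scan. The two scans thus make at most $2(n+m)$ tests and take $O(n+m)$ time. Sorting adds $O(n\log n+m\log m)$ time. This completes the proof of Theorem~\ref{theo:main}.

\section{The unit-disk case and related problems}
\label{sec:special}

None of the following cases requires a change to the two scans.

\paragraph{\bf The unit-disk case.}
If two distinct circles of equal radius meet in two points, then the midpoint of those points is also the midpoint of the centers. It is not above $\ell$, so at most one of the two points is strictly above $\ell$. Hence the single-intersection condition holds.

\paragraph{\bf The line-constrained problem.}
As in~\cite{LW23}, reflect each point of $P$ that lies below $\ell$ across $\ell$. Every disk is symmetric about $\ell$, so no incidence changes. Two distinct circles have at most two common points, and these are placed symmetrically about $\ell$. Hence the single-intersection condition holds here too.

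\paragraph{\bf Lower half-planes.}
Sort the half-planes by increasing slope. For $j<k$, the height of the $j$th bounding line minus that of the $k$th is a nonincreasing function $g$ of $x$. For $p$ and $q$ as in Lemma~\ref{lem:cross}, we have $g(x(p))>0>g(x(q))$, and so $x(p)<x(q)$. Thus that lemma holds, and Section~\ref{sec:cover} applies unchanged.

\paragraph{\bf Hitting sets.}
Here we seek a minimum-size subset of $P$ that meets every disk. Corollary~\ref{cor:dom} is equivalent to the statement that there are no indices $h<i$ and $j<k$ with
\[
p_h\notin s_j,\qquad p_h\in s_k,\qquad p_i\in s_j,\qquad p_i\notin s_k.
\]
This statement is unchanged when points and disks exchange roles. The analysis in Section~\ref{sec:correct} uses nothing else. So Algorithm~\ref{alg:main}, run on the transposed incidence relation, finds a minimum hitting set or reports that none exists.

\medskip
These observations give the following result.

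\begin{theorem}\label{theo:special}
For $n$ points and $m$ objects, both the coverage problem and the hitting set problem can be solved in $O((n+m)\log(n+m))$ time in each of the following settings: line-separable disks with the single-intersection condition, line-separable unit disks, line-constrained disks, and lower half-planes.
\end{theorem}

\end{document}
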